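# Statistical equivalence of the $M/G/\infty$ queue and its Gaussian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The queue-length process of an $M/G/\infty$ system with arrival rate $\lambda$ is sampled with step $\delta$ over a horizon $T$, and the service time distribution is unknown. Goldenshluger (2015) suggested that for large $\lambda$ these data are statistically equivalent to a stationary Gaussian sample. We determine when this is true for service densities on a bounded interval that are $\beta$-smooth, $\beta>7/2$, and bounded away from zero. Let $K=\min\{\delta^{-1},T^{1/(2\beta+1)}\}$. As $\lambda,T\to\infty$, the Le Cam distance between the two experiments is of order $\min\{1,\sqrt K/(\lambda\delta)\}$, up to a vanishing term. Thus equivalence holds if and only if $\lambda\delta/\sqrt K\to\infty$. In that case the queue is also equivalent to a Gaussian white noise model.

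## 1 Introduction

Let customers enter a system at the points of a Poisson process of intensity $\lambda$. Each stays for a random time with distribution $G$, independently of everything else. This is the $M/G/\infty$ queue. Often the customers cannot be identified, and only the number $X(t)$ of those present is recorded. The statistical problem is to learn $G$ from $X(\delta),\ldots,X(n\delta)$.

Brown (1970) and Blanghaps, Nov and Weiss (2013) estimated $G$ from unmatched arrival and departure epochs. Pickands and Stine (1997) and Bingham and Pitts (1999) used the correlations of the queue length. Goldenshluger (2015) obtained risk bounds over smoothness classes. Later work treats arrival–departure data (Goldenshluger 2018), time-varying input (Goldenshluger and Koops 2019) and particle counts (Goldenshluger and Jacobovic 2021).

These papers analyze particular estimators. Optimality is harder to address, because the likelihood is a sum over all ways of matching departures to arrivals. For this reason Goldenshluger (2015, Section 6) proved a lower bound for a stationary Gaussian process instead. He regarded the statistical equivalence of the two models for large $\lambda$ as plausible, but left it unproved.

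We answer this question for regular service distributions. Put $T=n\delta$, and let $K$ be the number of coordinates of $G$ that the data can resolve. Then equivalence in Le Cam's sense holds exactly when
$$\lambda\delta/\sqrt K\to\infty .$$
Above this threshold, every decision problem with bounded loss has asymptotically the same solution in the queue, in the Gaussian process and in an explicit white noise model. Below it, some decision problems are solved strictly better in the queue, however large $\lambda$ is.

Nonparametric equivalence theory goes back to Brown and Low (1996) and Nussbaum (1996). Golubev, Nussbaum and Zhou (2010) reduced Gaussian time series to white noise. The work closest to ours is Duval and Hoffmann (2011), on a compound Poisson process with jumps $\pm1$ and one unknown intensity. They proved equivalence to a Gaussian model when many jumps fall between observations, under a restriction on the horizon. They also showed that second moments lose information at intermediate scales. The same effect underlies our lower bound. Their increments, however, are independent and have an explicit density, whereas here the data are dependent and the parameter is a function.

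Our proof never evaluates the likelihood. Two customers can exchange departure times without changing the data. This is the basic move for tables with fixed margins (Diaconis and Sturmfels 1998). We use it to write the likelihood ratio as the conditional expectation of a variable with exactly Gaussian second moments. Related second-moment calculations for unlabelled data appear in Bai and Hsing (2005) and Han and Niles-Weed (2024). We then enclose each experiment between two experiments with independent identically distributed observations, and compare their Fisher informations. Localization by a pilot estimator and coupling of likelihood ratios follow Nussbaum (1996). For the value of a small amount of extra information, compare Mammen (1986) and Low and Zhou (2007).

Section 2 defines the experiments and Section 3 describes the sampled process. Sections 4 and 5 state the results. Section 6 contains the proofs.

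## 2 Problem formulation

The system is in the steady state, $\lambda$ is known, $m=1/\delta$ is an integer, and $T\ge1$. Write $X_t=X(t\delta)$. The mean and covariance function of the queue length are
$$\rho_G=\lambda\int_0^\infty[1-G(x)]\,dx,\qquad R_G(u)=\lambda\int_{|u|}^\infty[1-G(x)]\,dx .$$

**Definition 1.** Let $\beta>0$ and $L>1$, and let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta$. The class $\mathscr G_\beta(L)$ consists of the distributions on $[0,1]$ with a density $g\ge1/L$ such that $g,g',\ldots,g^{(\lfloor\beta\rfloor)}$ are bounded by $L$ and
$$|g^{(\lfloor\beta\rfloor)}(x)-g^{(\lfloor\beta\rfloor)}(y)|\le L|x-y|^{\beta-\lfloor\beta\rfloor}.$$

We compare two experiments indexed by $G\in\mathscr G_\beta(L)$. In the *queueing experiment* $\mathscr Q$ one observes $X_1,\ldots,X_n$. In the *Gaussian experiment* $\mathscr N$ one observes a normal vector with the same mean and covariance matrix.

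For experiments $\mathscr E=(P_G)$ and $\mathscr F=(P'_G)$, the deficiency and the Le Cam distance are
$$\mathfrak d(\mathscr E,\mathscr F)=\inf_{\mathsf M}\sup_G\|\mathsf MP_G-P'_G\|_{TV},\qquad \Delta(\mathscr E,\mathscr F)=\max\{\mathfrak d(\mathscr E,\mathscr F),\mathfrak d(\mathscr F,\mathscr E)\}.$$
Here $\mathsf M$ ranges over Markov kernels and total variation takes values in $[0,1]$. For any loss with values in $[0,1]$, each procedure in $\mathscr F$ can be matched in $\mathscr E$ up to $\mathfrak d(\mathscr E,\mathscr F)$ in risk (Le Cam 1986).

Define the *effective dimension*
$$K=\min\{\delta^{-1},\,T^{1/(2\beta+1)}\}.$$
Throughout the paper we assume that
$$\beta>7/2\qquad\text{or}\qquad T\ge\delta^{-8}.\tag{1}$$

## 3 Queue-length process

Put $\mu=\lambda\delta^2$ and $\varkappa=\lambda\delta=m\mu$, and define
$$q_k=m\int_0^1(1-|mx-k|)_+\,g(x)\,dx,\qquad k=0,\ldots,m.\tag{2}$$
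Then $(2L)^{-1}\le q_k\le L$, $\sum_kq_k=m$ and $\rho_G=\mu\sum_kkq_k$.

A customer has type $(i,j)$ if it arrives in $((i-1)\delta,i\delta]$ and leaves in $((j-1)\delta,j\delta]$. By the mapping theorem for Poisson processes, the numbers $N_{ij}$ of customers of each type are independent Poisson variables with means $\mu q_{j-i}$, and
$$X_t=\sum_{i\le t<j}N_{ij}.\tag{3}$$
Replacing each $N_{ij}$ by a normal variable with the same mean and variance turns $\mathscr Q$ into $\mathscr N$. Both experiments therefore depend on $G$ only through $q$. Both have the spectral density
$$f_q(\omega)=\sum_tR_G(t\delta)e^{it\omega}=\mu\sum_{k=0}^mq_k\frac{1-\cos k\omega}{1-\cos\omega}.\tag{4}$$
For $|\omega|\le\pi$, the sum $\sum_kq_k(1-\cos k\omega)$ is of exact order $m\min\{1,m^2\omega^2\}$.

## 4 Comparison with the Gaussian model

**Theorem 1.** *There are $C,c>0$, depending only on $\beta$ and $L$, such that*
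$$\Delta(\mathscr Q,\mathscr N)\le C\Big[\frac{\sqrt K}{\lambda\delta}+\frac1{\sqrt{\lambda\delta}}+T^{-c}\Big].$$

The first term cannot be improved.

**Theorem 2.** *Let $\lambda,T\to\infty$, with $\delta$ varying arbitrarily. There is $c>0$, depending only on $\beta$ and $L$, such that*
$$\mathfrak d(\mathscr N,\mathscr Q)\ge c\min\Big\{1,\frac{\sqrt K}{\lambda\delta}\Big\}-o(1).$$
*If $\sqrt K/(\lambda\delta)\to\infty$, then $\mathfrak d(\mathscr N,\mathscr Q)\to1$.*

**Corollary 1.** *As $\lambda,T\to\infty$, we have $\Delta(\mathscr Q,\mathscr N)\to0$ if and only if $\lambda\delta/\sqrt K\to\infty$.*

**Remark 1.**

(i) If $\delta\ge T^{-1/(2\beta+1)}$, the condition is $\lambda\delta^{3/2}\to\infty$. It places no upper limit on the horizon. For faster sampling the condition is $\lambda\delta\,T^{-1/(4\beta+2)}\to\infty$. In particular, it is not enough that many customers arrive between consecutive observations.

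(ii) The threshold has a simple explanation. In the queue, a squared increment carries information on the total number of arrivals and departures in that interval. This raises the Fisher information by a fraction of order $1/(\lambda\delta)$. With $K$ unknown coordinates, such a gain matters once it reaches $K^{-1/2}$.

(iii) Theorem 1 transfers Gaussian lower bounds whose hypotheses come from $\mathscr G_\beta(L)$. The particular bound in Goldenshluger (2015, Theorem 4) uses a wider class of covariance functions, so it is not among them.

(iv) The proofs use the bounded support and the lower bound on $g$. Condition (1) comes from the coupling in Lemma 3, and we do not claim that $7/2$ is optimal.

## 5 White noise approximation

Let $\mathscr W$ be the experiment with the independent observations
$$Y_0\sim\mathcal N\big(\rho_G,\,f_q(0)/n\big),\qquad dY(\omega)=\log f_q(\omega)\,d\omega+\sqrt{2\pi/n}\;dW(\omega),\quad 0\le\omega\le\pi,$$
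where $W$ is a standard Wiener process.

**Theorem 3.** *If $T\to\infty$ and $\lambda\delta/\sqrt K\to\infty$, then $\Delta(\mathscr Q,\mathscr W)\to0$.*

**Remark 2.** The process $Y$ has the form found by Golubev, Nussbaum and Zhou (2010). The extra observation $Y_0$ gives the mean service time with error of order $(\lambda T)^{-1/2}$.

## 6 Proofs

We may assume $\lambda\ge1$. Constants in $\lesssim$ and $\asymp$ depend only on $\beta$ and $L$. For $h\in\mathbb R^{m+1}$ put
$$|h|^2=\frac1m\sum_kh_k^2,\qquad |h|_\infty=\max_k|h_k|,\qquad\bar h=\frac1{m^2}\sum_kkh_k,\qquad\|h\|^2=|h|^2+\lambda\bar h^2 .$$
We write $|\cdot|_2$ for the ordinary Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm of matrices and tensors.

Let $\mathcal Q$ be the set of vectors (2) with $G\in\mathscr G_\beta(L)$. Differences of its elements lie in $H_0=\{h:\sum_kh_k=0\}$. Let $h^*\in H_0$ be the affine sequence with $\overline{h^*}=1$; it satisfies $|h^*|_\infty\lesssim1$. We decompose $h=h^\circ+\bar h\,h^*$.

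For $r\ge1$, piecewise polynomial approximation of $g$ gives a subspace of $\mathbb R^{m+1}$ of dimension $\lesssim r$ whose orthogonal projector $\mathsf P_r$ satisfies
$$|q-\mathsf P_rq|\lesssim r^{-\beta}\,\mathbf 1(r<m),\qquad q\in\mathcal Q.\tag{5}$$
We include the affine sequences in this subspace, so that $\mathsf P_r$ preserves $\sum_kh_k$ and $\bar h$.

For a positive definite quadratic form $B$, let $\mathscr S(B)$ be the experiment of observing $\mathcal N(h,B^{-1})$. If $B'\le B$, then $\mathscr S(B')$ is obtained from $\mathscr S(B)$ by adding noise.

### 6.1 Auxiliary results

**Lemma 1.** *Let $h\in H_0$ and $\bar h=0$. There are numbers $w_{kuv}$, linear in $h$ and indexed by $k\ge0$, $u,v\ge1$, $k+u+v\le m$, such that*
$$\sum_kh_kz^k=\sum w_{kuv}\,z^k(1-z^u)(1-z^v),\qquad\sum w_{kuv}^2\lesssim\frac{|h|^2}m,\qquad\max|w_{kuv}|\lesssim\frac{|h|_\infty}{m^2}.$$

*Proof.* Identify sequences with polynomials. Put $p=\lfloor m/24\rfloor+1$ and $b(z)=p^{-1}\sum_{j<p}z^j$.

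Suppose first that $\deg h\le m-8(p-1)$. We have $h=(1-z)^2\Phi$, where the $\ell^2$ and $\ell^\infty$ norms of $\Phi$ are at most $Cm^2$ times those of $h$. Then
$$h=h\,(1-b^4)^2+\Phi\,(2-b^4)\,\big[(1-z)b^2\big]^2 .$$
Each term has the form $\chi\eta^2$ with $\eta(1)=0$ and $\deg\chi+2\deg\eta\le m$. Since $\eta=-\sum_{u\ge1}\eta_u(1-z^u)$, it contributes the weights $\chi_k\eta_u\eta_v$. There are $O(p)$ nonzero coefficients $\eta_u$ with $u\ge1$. They are bounded by $p^{-1}$ in the first term and by $p^{-2}$ in the second. Both estimates follow.

This covers $m<24$. For $m\ge24$ it covers sequences supported in $[0,2m/3]$, and by the reflection $k\mapsto m-k$ also those supported in $[m/3,m]$. For general $h$, take $h\mathbf 1(k\le m/2)$ and subtract the affine sequence on $[m/3,2m/3]$ with the same sum and first moment. The result $h'$ is of the first kind, and $h-h'$ is of the second. Their norms are bounded by multiples of those of $h$. ∎

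**Lemma 2.** *Let $V$ be an interval of more than $m$ integers and $E=\{(i,j)\in V^2:0<j-i\le m\}$. For $e=(i,j)$ write $\nabla_es=s_j-s_i$. For $\phi\in\mathbb R^E$ and $i<k<j\le i+m$ put $(\partial\phi)_{ikj}=\phi_{ik}+\phi_{kj}-\phi_{ij}$. Then*
$$\min_{s\in\mathbb R^V}\sum_{e\in E}(\phi_e-\nabla_es)^2\lesssim m^{-1}|\partial\phi|_2^2 .$$

*Proof.* Extend $\phi$ antisymmetrically. Cut $V$ into consecutive cells of sizes between $p$ and $2p-1$, where $p=\lfloor m/8\rfloor+1$. Let $c(i)$ be the number of the cell containing $i$, and choose independent uniform points $k_c$ in the cells. Define
$$s_i=\mathrm E\Big[\sum_{c<c(i)}\phi_{k_c,k_{c+1}}+\phi_{k_{c(i)},i}\Big].$$
Then $\phi_{ij}-\nabla_{ij}s$ is the expected sum of $\phi$ along the closed path
$$i\to j\to k_{c(j)}\to k_{c(j)-1}\to\cdots\to k_{c(i)}\to i,$$
which has $O(1)$ steps.

Choose another independent uniform point $k_*$ in the cell of $\lfloor(i+j)/2\rfloor$. It is within distance $m$ of every point of the path. The sum along the path equals the sum of the circulations around the triangles formed by $k_*$ and the steps. Each circulation is zero or an entry of $\pm\partial\phi$.

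Square, apply Jensen's inequality, and sum over $(i,j)$. A given triangle can occur with $r=1,2$ or $3$ random vertices. It does so for $O(m^{r-1})$ edges $(i,j)$, each time with probability $O(p^{-r})$. Its total weight is therefore $O(1/m)$. ∎

The next lemma uses Theorem 1 of Bonis (2020). It states that for i.i.d. centered vectors $\zeta_i\in\mathbb R^d$ with identity covariance, the quadratic Wasserstein distance of $j^{-1/2}\sum_{i\le j}\zeta_i$ from the standard normal law is at most
$$14\,d^{1/4}j^{-1/2}\,\big\|\mathrm E\,\zeta_1\zeta_1^\top|\zeta_1|_2^2\big\|_F^{1/2}.$$
If all one-dimensional marginals have bounded fourth moments, this is $O(d/\sqrt j)$.

**Lemma 3.** *Let $\mathcal H$ be a subset of a finite-dimensional space with norm $\|\cdot\|_*$. Suppose that for $h\in\mathcal H$*
$$dP_h/dP_0=1+S_h+r_h,\qquad\|r_h\|_{L^2}\lesssim\|h\|_*^2 .$$
*Here $S_h$ is centered and linear in $h$, and $\|S_h\|_{L^4}\lesssim\|h\|_*\lesssim\|S_h\|_{L^2}$ on the whole space. Put $\mathcal I(h)=\mathrm E_0S_h^2$. Suppose that $J\|h\|_*^2\le\varrho^2$ on $\mathcal H$, where $\varrho\ge1$, and that $\mathcal H$ lies within distance $\eta$ of a subspace of dimension $d\ge1$. Then*
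$$\Delta^2\big((P_h^{\otimes J})_{h\in\mathcal H},\,\mathscr S(J\mathcal I)\big)\lesssim\varrho^3d/\sqrt J+J\eta^2 .$$

*Proof.* We may assume $\varrho^3d\le\sqrt J$. Put $\sigma=\varrho/\sqrt J$. Split the observations into batches of sizes $j\asymp d\sqrt J/\varrho$, so that $j\sigma^2\lesssim1$.

Consider one batch. Let $\mathcal L_h$ be its likelihood ratio and $U_h$ the sum of its scores. Expanding the product and using independence gives $\|\mathcal L_h-1-U_h\|_{L^2}\lesssim j\sigma^2$. Also $\|U_h\|_{L^4}^2\lesssim j\sigma^2$. The inequality
$$\big|\sqrt{1+u+r}-1-u/2\big|\lesssim u^2+|r|$$
then yields $\|\sqrt{\mathcal L_h}-1-U_h/2\|_{L^2}\lesssim j\sigma^2$. The same holds for the likelihood ratio $\mathcal L'_h=\exp\{Z_h-j\mathcal I(h)/2\}$ of $\mathscr S(j\mathcal I)$, with $Z_h$ in place of $U_h$.

Couple $U$ and $Z$ on the $d$-dimensional subspace by Bonis's theorem. Generate the remaining coordinates of $Z$ from their conditional law. Then $\|U_h-Z_h\|_{L^2}\lesssim\sigma d+\sqrt j\,\eta$ on $\mathcal H$.

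With respect to the coupling, the densities $\mathcal L_h$ and $\mathcal L'_h$ define experiments equivalent to the two original ones, by sufficiency. Their squared Hellinger distance is $\lesssim j^2\sigma^4+\sigma^2d^2+j\eta^2$. Adding over the $O(J/j)$ batches gives the claim. ∎

Given $\varepsilon>0$, a *remainder form* is a quadratic form on $H_0$ of the type
$$\Xi(h)=\varepsilon\|h\|^2+\varkappa^{-1/2}\sum_i\Lambda_i(h)^2,$$
with a bounded number of linear functionals satisfying $|\Lambda_i(h)|\le\|h\|$.

**Lemma 4.** *Let $B\gtrsim T\|\cdot\|^2$, let $\Xi$ be a remainder form, and let $h$ range over $\mathcal Q-q^0$ for some $q^0\in\mathcal Q$. Then*
$$\mathfrak d\big(\mathscr S(B),\mathscr S(B+CT\Xi)\big)\lesssim\varepsilon\sqrt K+\varkappa^{-1/2}.$$

*Proof.* Split the observation into independent $Y_1,Y_2$, each with information $B/2$. Use coordinates in which $B/2$ is the identity. To add a form $A\ge0$, take an estimator $\hat h$ based on $Y_1$ and set
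$$Y_2'=\hat h+(1+A)^{-1/2}(Y_2-\hat h).$$
Given $Y_1$, the law of $Y'_2$ is within $|A(\hat h-h)|_2$ of $\mathcal N(h,(1+A)^{-1})$ in total variation. So $(Y_1,Y_2')$ reproduces $\mathscr S(B+A)$ with error at most $\mathrm E|A(\hat h-h)|_2$.

For $A=CT\varepsilon\|\cdot\|^2$ take $\hat h=\mathsf P_KY_1$. By (5), $T\,\mathrm E\|\hat h-h\|^2\lesssim K$, and the error is $\lesssim\varepsilon\sqrt K$. For $A=CT\varkappa^{-1/2}\Lambda_i^2$ take $\hat h=Y_1$. Then $T\,\mathrm E\Lambda_i(\hat h-h)^2\lesssim1$, and the error is $\lesssim\varkappa^{-1/2}$. Add these forms one after another. ∎

### 6.2 Reduction to independent observations

Fix $q^0\in\mathcal Q$ and an integer $\ell\ge6$, and write $q=q^0+h$. Let $V=\{1,\ldots,(\ell+1)m\}$ and let $E$ be as in Lemma 2. Divide $V$ into $\ell+1$ *strips* of $m$ consecutive points.

For $e=(i,j)\in E$ put $\mu_e=\mu q^0_{j-i}$. Halve this value if $e$ lies within the first strip or within the last strip. Thus $\mu_e\asymp\mu$.

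Apply Lemma 1 to $h^\circ$. For $1\le i\le\ell m$ and each index $(k,u,v)$, consider the *square* formed by
$$e_1=(i+u,\,i+u+k),\qquad e_2=(i,\,i+u+k+v),$$
$$e_3=(i,\,i+u+k),\qquad e_4=(i+u,\,i+u+k+v).$$
When $k=0$, all terms involving $e_1$ are omitted. Define $\nu=\nu^\circ+\nu^*$ by
$$\nu^\circ=\mu\sum_{\text{squares}}w_{kuv}\,(\mathbf 1_{e_1}+\mathbf 1_{e_2}-\mathbf 1_{e_3}-\mathbf 1_{e_4}),\qquad\nu^*_{ij}=\mu\bar h\,h^*_{j-i}\,\mathbf 1(i\le\ell m).$$
Each edge belongs to $O(m^2)$ squares, so $|\nu_e|\lesssim\mu|h|_\infty$. Hence $\mu_e+\nu_e>0$ when $|h|_\infty$ is small.

Let $N_e$, $e\in E$, be independent with mean and variance $\mu_e+\nu_e$, either all Poisson or all Gaussian. A *block* is the whole vector $X=(X_t)$ formed from them by (3). A *window* is its part $(X_t)_{t\in I}$, where $I=\{2m,\ldots,\ell m\}$.

By Lemma 1, the translates of $\mu_e+\nu_e$ by multiples of $\ell m$ add up to $\mu q_{j-i}$. Moreover, $\mu_e+\nu_e=\mu q_{j-i}$ whenever $m<i\le\ell m$, so a window has the stationary law. In both models we therefore have the following.

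- **(a)** A stationary sample of size $n$ is a function of $\lceil n/\ell m\rceil+1$ independent blocks.
- **(b)** It contains $\lfloor n/\ell m\rfloor$ independent windows.

*A transform.* Let $\mathrm E_0$ refer to $h=0$, and put $\xi_e=(N_e-\mu_e)/\sqrt{\mu_e}$. For $x\in\mathbb R^E$ write $\phi_e=x_e/\sqrt{\mu_e}$ and
$$\Psi_x=\prod_e(1+\phi_e)^{N_e}e^{-\mu_e\phi_e}\quad\text{(Poisson)},\qquad\Psi_x=e^{\langle x,\xi\rangle-|x|_2^2/2}\quad\text{(Gaussian)}.$$
These are the generating functions of the Charlier and Hermite polynomials. In both cases $W\mapsto\widehat W(x)=\mathrm E_0W\Psi_x$ is an isometry from $L^2$ onto the space of power series $\sum c_\alpha x^\alpha$ with squared norm $\sum\alpha!\,c_\alpha^2$ (Janson 1997; Last and Penrose 2011). Terms of different degrees are orthogonal. A homogeneous term of degree $r$ with coefficient tensor $A$ has squared norm at most $r!\|A\|_F^2$, with equality if $A$ is symmetric.

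Let $\mathcal M$ be the set of $x$ such that, for some $s\in\mathbb R^V$,
$$\phi_e=e^{\nabla_es}-1\quad\text{(Poisson)},\qquad\phi_e=\nabla_es\quad\text{(Gaussian)}.$$
For such $x$, $\Psi_x$ is a multiple of $\exp\sum_t(s_{t+1}-s_t)X_t$. By uniqueness of Laplace transforms,
$$\mathrm E_0(W\mid X)\ \text{ is determined by the restriction of }\widehat W\text{ to }\mathcal M.\tag{6}$$

*The exchange identity.* In the Poisson case, each square satisfies $(1+\phi_{e_1})(1+\phi_{e_2})=(1+\phi_{e_3})(1+\phi_{e_4})$ on $\mathcal M$. Equivalently,
$$\phi_{e_1}+\phi_{e_2}-\phi_{e_3}-\phi_{e_4}=\phi_{e_3}\phi_{e_4}-\phi_{e_1}\phi_{e_2}.$$
Summing over squares gives
$$\sum_e\nu_e\phi_e=\langle a,x\rangle+\tfrac12x^\top Mx\quad\text{on }\mathcal M.\tag{7}$$
Here $a_e=\nu^*_e/\sqrt{\mu_e}$. The matrix $M$ is symmetric, has zero diagonal and is linear in $h$. Its nonzero entries are $\pm\mu w_{kuv}/\sqrt{\mu_e\mu_{e'}}$, since a pair of edges determines at most one square. By Lemma 1,
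$$|a|_2^2\lesssim\ell\lambda\bar h^2,\qquad\|M\|_F^2\lesssim\ell|h|^2,\qquad\max|M_{ee'}|\lesssim|h|_\infty/m^2 .\tag{8}$$
Expanding the part of (7) due to $\nu^\circ$ to second order in $s$ gives
$$\sum_e\nu_e^\circ\nabla_es=0,\qquad\sum_e\nu^\circ_e(\nabla_es)^2=x^\top Mx\quad\text{for }x_e=\sqrt{\mu_e}\,\nabla_es.\tag{9}$$

Let $b_t\in\mathbb R^E$ have entries $\sqrt{\mu_e}\,\mathbf 1(i\le t<j)$, so that $X_t-\mathrm E_0X_t=\langle b_t,\xi\rangle$. Let $\Pi$ be the orthogonal projector onto the span of all $b_t$. This span is the set of vectors $(\sqrt{\mu_e}\nabla_es)_e$. Let $\Pi_I$ be the projector onto the span of $b_t$, $t\in I$.

Put $D=\operatorname{diag}(\nu_e^*/\mu_e)$. Since $\Pi$ has rank $O(\ell m)$,
$$\|\Pi D\Pi\|_F^2\lesssim\ell m\bar h^2=\ell\lambda\bar h^2/\varkappa.\tag{10}$$
Finally, put $y_t=b_t-b_{t-1}$. Then
$$\Big|\sum_tc_ty_t\Big|_2^2\lesssim\varkappa|c|_2^2.\tag{11}$$

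**Lemma 5.** *Suppose that $\varkappa\ge1$ or $\bar h=0$. In each of the four experiments (block or window, Poisson or Gaussian), if $|h|_\infty$ and $\ell\|h\|^2$ are small enough, then*
$$dP_h/dP_0=1+S_h+r_h,\qquad\|r_h\|_{L^2}\lesssim\ell\|h\|^2,$$
*where $S_h$ is centered and linear in $h$. Moreover, $\|S_h\|_{L^4}\lesssim\sqrt\ell\,\|h\|$ whenever $|h|_\infty^2\lesssim\lambda|h|^2$.*

*Proof.* In the Poisson case $\mathrm E_h\Psi_x=\exp\sum\nu_e\phi_e$. In the Gaussian case $\mathrm E_h\Psi_x=\exp\sum\nu_e(\phi_e+\phi_e^2/2)$. By (7) and (9), $\mathrm E_h\Psi_x=e^{p_h(x)}$ on $\mathcal M$, where
$$p_h(x)=\langle a,x\rangle+\tfrac12x^\top M'x .$$
Here $M'=M$ in the Poisson case and $M'=M+\Pi D\Pi$ in the Gaussian case.

By (8) and (10), $\sigma=|a|_2+\|M'\|_F\lesssim\sqrt\ell\|h\|$. The norm of $p_h^r$ is at most $\sqrt{(2r)!}\,\sigma^r\le r!\,(2\sigma)^r$. Thus, for small $\sigma$, $e^{p_h}$ is the transform of some $W\in L^2$, and $e^{p_h}-1-p_h$ has norm $O(\sigma^2)$.

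By uniqueness of Laplace transforms, the likelihood ratio of a block is $\mathrm E_0(W\mid X)$. That of a window follows by further conditioning. This proves the expansion, with $S_h$ the conditional expectation of the variable whose transform is $p_h$.

In the Gaussian case the $L^4$ bound follows from hypercontractivity. In the Poisson case we must bound $\langle a,\xi\rangle+\frac12\xi^\top M\xi$ in $L^4$. We use
$$\mathrm E_0\langle c,\xi\rangle^4=3|c|_2^4+\sum_ec_e^4/\mu_e .$$
This handles the linear term, because $a_e^2/\mu_e\lesssim\bar h^2$.

For the quadratic term, decoupling (Vershynin 2018, Theorem 6.1.1) gives $\|\xi^\top M\xi\|_{L^4}\le4\|\xi^\top M\xi'\|_{L^4}$, where $\xi'$ is an independent copy of $\xi$. Put $c=M\xi'$, and let $M_e$ denote a row of $M$. By (8) and $\lambda=m^2\mu$,
$$\|c_e\|_{L^4}^2\lesssim|M_e|_2^2+|h|^2/m^2,\qquad|M_e|_2^2\lesssim|h|_\infty^2/m^2\lesssim\mu|h|^2 .$$
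There are $O(\ell m^2)$ edges. Hence $\sum_e\|c_e\|_{L^4}^2\lesssim\ell|h|^2$ and $\max_e\|c_e\|_{L^4}^2/\mu\lesssim|h|^2$. Therefore $3\mathrm E|c|_2^4+\sum_e\mathrm Ec_e^4/\mu_e\lesssim\ell^2|h|^4$, as required. ∎

### 6.3 Comparison of Fisher informations

The information of each of the four experiments is $\mathrm E_0S_h^2$. We compare it with
$$\Gamma(h)=|\Pi_Ia|_2^2+\tfrac12\|\Pi_IM\Pi_I\|_F^2 .$$

**Lemma 6.** *We have $\Gamma(h)\asymp\ell\|h\|^2$. Moreover,*
$$|\Pi a|_2^2+\tfrac12\|\Pi M\Pi\|_F^2\le\Gamma(h)+C\|h\|^2 .$$

*Proof.* 1⁰. *Order of $\Gamma$.* The upper bound is (8). For $t\in I$ we have $\langle a,b_t\rangle=\lambda\bar h$, while $|\sum_{t\in I}b_t|_2^2\lesssim\ell m^2\lambda$. Thus $|\Pi_Ia|_2^2\gtrsim\ell\lambda\bar h^2$.

For $2m<t\le(\ell-1)m$, polarization of (9) gives
$$y_t^\top My_{t+k}=-\mu h^\circ_k\quad(1\le k\le m),\qquad y_t^\top My_t=-2\mu h_0^\circ .$$
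By (11), $\|\Pi_IM\Pi_I\|_F^2\gtrsim\varkappa^{-2}\ell m\mu^2\sum_k(h_k^\circ)^2=\ell|h^\circ|^2$. These two bounds give $\Gamma(h)\gtrsim\ell\|h\|^2$.

2⁰. *Decay away from the ends.* Let $v=(\sqrt{\mu_e}\nabla_es)_e$ lie in the range of $\Pi-\Pi_I$. Let $V_r$ be $V$ with $r$ strips removed at each end. Let $\mathcal E_r$ be the sum of $v_e^2$ over edges within $V_r$.

Take $r\ge1$ with $V_{r+1}$ nonempty. Define $\tilde s=s$ on $V_{r+1}$. On each side of $V_{r+1}$, let $\tilde s$ equal the mean of $s$ over the adjacent strip. Then $(\sqrt{\mu_e}\nabla_e\tilde s)_e$ lies in the range of $\Pi_I$, so it is orthogonal to $v$. Hence
$$\mathcal E_{r+1}=-\sum\mu_e\,\nabla_es\,\nabla_e\tilde s,$$
where the sum is over edges joining $V_{r+1}$ to an adjacent strip.

On such an edge, $\nabla_e\tilde s-\nabla_es=\pm(s_i-s_{\rm av})$, where $i$ is the endpoint in the strip and $s_{\rm av}$ is the mean over that strip. Within a strip,
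$$m\sum_i(s_i-s_{\rm av})^2=\sum_{i<i'}(s_i-s_{i'})^2 .$$
The Cauchy–Schwarz inequality now gives $\mathcal E_{r+1}\lesssim\mathcal E_r-\mathcal E_{r+1}$. So $\mathcal E_r$ decays geometrically in $r$.

By duality, there is a constant $\theta<1$ with the following property. If $x$ is supported on edges within $O(1)$ strips of strip number $r$, then
$$|(\Pi-\Pi_I)x|_2\lesssim\theta^{\min(r,\ell-r)}|x|_2 .$$

3⁰. *Summation over strips.* Group the edges by the strip of their left endpoint. In each group the columns of $M$ have total squared norm $\lesssim|h|^2$, and the corresponding part of $a$ has squared norm $\lesssim\lambda\bar h^2$. Summing geometric series gives
$$|(\Pi-\Pi_I)a|_2^2+\|(\Pi-\Pi_I)M\|_F^2\lesssim\|h\|^2 .$$
It remains to note that $\|\Pi M\Pi\|_F^2-\|\Pi_IM\Pi_I\|_F^2\le2\|(\Pi-\Pi_I)M\|_F^2$. ∎

**Lemma 7.** *Let $\varkappa\ge1$ and $\varepsilon=\varkappa^{-1}+\ell^{-1}$. There is a remainder form $\Xi$ such that each of the four informations differs from $\Gamma$ by at most $C\ell\,\Xi$.*

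*Proof.* A block contains its window, so it suffices to bound blocks from above and windows from below.

Call a term *mixed* if it equals $\bar h$ times a linear functional of $h$ and is $O(\ell\varkappa^{-1/2}\sqrt\lambda\,|\bar h|\,\|h\|)$. By $2uv\le u^2+v^2$, a mixed term is bounded by $C\ell$ times a remainder form.

1⁰. *Gaussian experiments.* The information of a block is
$$|\Pi a|_2^2+\tfrac12\|\Pi(M+D)\Pi\|_F^2 .\tag{12}$$
That of a window is the same expression with $\Pi_I$. By (8) and (10), the cross term between $M$ and $D$ is mixed, and the term quadratic in $D$ is $O(\ell\|h\|^2/\varkappa)$. Now apply Lemma 6.

2⁰. *Poisson block.* Lemma 2 gives $|(1-\Pi)x|_2^2\lesssim(\mu/m)|\partial\phi|_2^2$ for every $x$. Hence $(1-\Pi)x$ is a linear function of $\partial\phi$, with squared operator norm $\lesssim\mu/m$. On $\mathcal M$,
$$(\partial\phi)_{ikj}=-\phi_{ik}\phi_{kj}=-x_{ik}x_{kj}/\sqrt{\mu_{ik}\mu_{kj}} .$$
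So there is a linear map $R$ such that
$$x=\Pi x+R(x\otimes x)\quad\text{on }\mathcal M,\qquad\|R\|_{\rm op}^2\lesssim1/(m\mu)=1/\varkappa .$$

Substitute this expression for $x$ in $p_h$. By (6), the block information is at most the squared norm of the resulting polynomial. Its homogeneous parts are as follows.

- The linear part is $\langle\Pi a,x\rangle$.
- The quadratic part is $\frac12x^\top\Pi M\Pi x+\langle R^\top a,x\otimes x\rangle$.
- The cubic and quartic parts have tensors $\Pi MR$ and $\frac12R^\top MR$. Their squared norms are $\lesssim\|M\|_F^2/\varkappa$.

The cross term within the quadratic part is mixed, and $\|R^\top a\|_F^2\lesssim|a|_2^2/\varkappa$. Thus the information is at most
$$|\Pi a|_2^2+\tfrac12\|\Pi M\Pi\|_F^2+\text{(a mixed term)}+C\ell\|h\|^2/\varkappa .$$
Apply Lemma 6 again.

3⁰. *Poisson window.* Every edge $(i,j)$ lies in an interval of $m+1$ points of $V$. Averaging the inequality $(s_j-s_i)^2\le2(s_j-s_k)^2+2(s_k-s_i)^2$ over $k$ in this interval shows that $\Pi_{ee}\lesssim1/m$.

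Let $A=\Pi A\Pi$ be symmetric. Then $A_{ee}^2\le\Pi_{ee}|A_e|_2^2$. The transform of $\xi^\top A\xi-\operatorname{tr}A$ is
$$x^\top Ax+2\langle a',x\rangle,\qquad a'_e=\frac{A_{ee}}{2\sqrt{\mu_e}},\qquad|a'|_2^2\lesssim\frac{\|A\|_F^2}{\varkappa}.\tag{13}$$
Take $A=\Pi_IM\Pi_I$. The statistic $Q=\langle\Pi_Ia,\xi\rangle+\frac12(\xi^\top A\xi-\operatorname{tr}A)$ is a function of the window. By the isometry,
$$\mathrm E_0S_h^2\ge2\mathrm E_0QS_h-\mathrm E_0Q^2=\Gamma(h)+2\langle a',(1-\Pi_I)a\rangle-|a'|_2^2 .$$
The middle term is mixed, and the last is $O(\ell|h|^2/\varkappa)$. ∎

We also use Whittle's formula (Davies 1973). For a stationary Gaussian sequence whose spectral density is a fixed positive trigonometric polynomial, the information per observation converges. In our notation the limit is
$$\iota(h)=\frac1{4\pi}\int_{-\pi}^\pi\Big(\frac{f_h}{f_{q^0}}\Big)^2d\omega+\frac{(\lambda\bar h)^2}{f_{q^0}(0)},$$
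where $f_h$ is (4) with $h$ in place of $q$. Apply (a) and (b) with $n\to\infty$ and all else fixed. In the Gaussian model this gives
$$\text{window information}\ \le\ \ell m\,\iota\ \le\ \text{block information}.\tag{14}$$

### 6.4 Proof of Theorem 1

We may assume that $T$ and $\varkappa$ exceed large constants. For small $\gamma>0$ put
$$d=\min\{m,T^{1/(2\beta)+\gamma}\},\qquad\ell=\lceil\sqrt d\,T^\gamma\rceil,\qquad\varrho^2=d\ell T^\gamma .$$
Then $K\le d$. By (1) we can fix $\gamma$ so that $d^7\le T^{1-8\gamma}$.

We start from either of the experiments $\mathscr Q,\mathscr N$ and simulate the other.

1⁰. *Pilot estimator.* Let $n_0=\lceil n/\ell\rceil$ and $U_t=X_t-X_{t-1}$. By (3),
$$\mathrm EU_t^2=2\mu(m-q_0),\qquad\mathrm EU_tU_{t+k}=-\mu q_k\quad(1\le k\le m).$$
Averaging these products over $n_0$ consecutive values of $t$ gives an unbiased estimator $\hat q$ of $q$.

A combination of the averages with coefficients $c_0,\ldots,c_m$ is a quadratic form $\xi^\top A\xi$ in the counts standardized at the true $q$. By (11), $\|A\|_F^2\lesssim\varkappa^2|c|_2^2/n_0$. By (13), its variance is $\lesssim\|A\|_F^2$ in both models. The covariance matrix of $\hat q$ therefore has operator norm $\lesssim m^2/n_0$. Together with (5), this gives
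$$\mathrm E|\mathsf P_d\hat q-q|^2\lesssim d\ell/T .$$
The mean $\bar X$ of the same observations satisfies $\lambda\,\mathrm E(\bar X/\lambda-\bar q)^2\lesssim\ell/T$.

Fix a finite $T^{-1/2}$-net of $\mathcal Q$ in the norm $\|\cdot\|$. Choose $q^0$ in this net to minimize
$$|q^0-\mathsf P_d\hat q|^2+\lambda(\overline{q^0}-\bar X/\lambda)^2 .$$
Then $\mathrm E\|q-q^0\|^2\lesssim d\ell/T$. With probability $1-O(T^{-\gamma})$, the difference $h=q-q^0$ belongs to
$$\mathcal H=\{h\in\mathcal Q-q^0:\ T\|h\|^2\le\varrho^2\}.$$

2⁰. *Local Gaussian approximation.* On $\mathcal H$, both $\ell\|h\|^2$ and $|h|_\infty$ tend to zero. The first claim is immediate. When $T\ge m^8$, the second follows from $|h|_\infty^2\le m|h|^2$.

When $\beta>7/2$, the vector $h$ comes from a Lipschitz function, and $|h|_\infty^3\lesssim|h|^2$. Indeed, if $|h|_\infty\lesssim1/m$, this follows from $|h|_\infty^2\le m|h|^2$. Otherwise at least a multiple of $m|h|_\infty$ coordinates exceed $|h|_\infty/4$ in absolute value.

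Since $\lambda\ge m$, the inequality $|h|_\infty^2\le\lambda|h|^2$ holds on all of $H_0$. Lemmas 5–7 therefore verify the assumptions of Lemma 3 for all four experiments, with $\|h\|_*=\sqrt\ell\|h\|$. For $J\asymp T/\ell$,
$$\varrho^6d^2/J\lesssim d^7T^{7\gamma-1}\le T^{-\gamma},\qquad J\eta^2\lesssim Td^{-2\beta}\mathbf 1(d<m)\le T^{-2\beta\gamma}.$$
So on $\mathcal H$, $J$ copies of any of the four experiments are within $O(T^{-c})$ of the Gaussian shift with the same information.

3⁰. *Simulation.* Discard $m$ observations after those used for the pilot. By (b), the rest contain $J_1\ge(T/\ell)(1-C/\ell)$ independent windows, which are independent of $q^0$. By (a), the sample to be simulated is a function of $J_2\le(T/\ell)(1+C/\ell)$ independent blocks.

Let $\mathcal I_1$ be the information of a window in the given experiment, and $\mathcal I_2$ that of a block in the other. Lemmas 6 and 7 give
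$$J_1\mathcal I_1\gtrsim T\|\cdot\|^2,\qquad J_2\mathcal I_2\le J_1\mathcal I_1+CT\Xi .$$
Conditionally on $q^0$, compose the kernels
$$\text{windows}\to\mathscr S(J_1\mathcal I_1)\to\mathscr S(J_1\mathcal I_1+CT\Xi)\to\mathscr S(J_2\mathcal I_2)\to\text{blocks}\to\text{sample}.$$
The first and fourth come from step 2⁰, and the second from Lemma 4. The third and fifth are exact. The total error, including the event $h\notin\mathcal H$, is
$$\lesssim T^{-c}+(\varkappa^{-1}+\ell^{-1})\sqrt K+\varkappa^{-1/2}.$$
Since $\sqrt K/\ell\le T^{-\gamma}$, the theorem follows. ∎

### 6.5 Proof of Theorem 2

By passing to subsequences, we may assume that $\sqrt K/\varkappa$ is bounded away from zero. Then $K\to\infty$. Otherwise $m$ would be bounded along a subsequence, and $\varkappa=\lambda/m$ would tend to infinity there.

For small constants $c_0,c_1>0$ put
$$d=\ell=\lfloor c_0\min\{K,\lambda\}\rfloor,\qquad\tau=c_1/(1+\varkappa).$$
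Note that $\varkappa<1$ if $\lambda<K$. It follows that
$$d\to\infty,\qquad1/d=o(\tau),\qquad\tau\sqrt d\gtrsim\min\{1,\sqrt K/\varkappa\}.\tag{15}$$
Moreover, $\tau\sqrt d\to\infty$ if $\sqrt K/\varkappa\to\infty$.

1⁰. *The hypotheses.* Let $q^0$ correspond to the uniform density. Thus $q^0_k=1$ for $0<k<m$ and $q_0^0=q_m^0=1/2$. Let $\psi\ne0$ be smooth and supported in $[1/4,3/4]$, and put $r=\lfloor m/d\rfloor$, which is large when $c_0$ is small. Consider the densities
$$g_\epsilon(x)=1+\alpha\sum_{j=0}^{d-1}\epsilon_j\,\psi''\Big(\frac{mx-jr}r\Big),\qquad\epsilon\in\{-1,1\}^d .$$
Under (2), the $j$th bump becomes the second difference $h^{(j)}$ of the sequence $r^2\psi((k-jr)/r)$. The vectors $h^{(j)}$ are translates of one another with disjoint supports, and $|h^{(j)}|^2\asymp1/d$.

Choose $\alpha$ so that $T\alpha^2|h^{(j)}|^2=4$. Then $\alpha\asymp\sqrt{d/T}$ and $\alpha d^\beta\lesssim c_0^{\beta+1/2}$. So all $g_\epsilon$ belong to the class when $c_0$ is small.

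Let $h$ be in the span of the $h^{(j)}$. Then $\bar h=h_0=h_m=0$ and $|h|_\infty^2\lesssim d|h|^2\lesssim\lambda|h|^2$. Put $\hat h(\omega)=\sum_kh_ke^{ik\omega}$ and $H^2=\sum_kh_k^2$. The second-difference structure gives $\int|\hat h|^2\omega^{-4}d\omega\lesssim r^4H^2$. By Hölder's inequality,
$$\int_{-\pi}^\pi|\hat h(\omega)|^2\big[(m|\omega|)^{-1}+(m\omega)^{-4}\big]d\omega\lesssim H^2/d .\tag{16}$$

2⁰. *Information in the Gaussian model.* We have
$$\frac{f_h}{f_{q^0}}=-\frac{\operatorname{Re}\hat h}{m(1-\vartheta)},\qquad\vartheta(\omega)=\frac{\sin(m\omega)\cot(\omega/2)}{2m}.$$
Since $|\vartheta|\le(m|\omega|)^{-1}$ and $1-\vartheta\gtrsim\min\{1,m^2\omega^2\}$,
$$(1-\vartheta)^{-2}\le1+C(m|\omega|)^{-1}+C(m\omega)^{-4}.$$
Also $\int(\operatorname{Re}\hat h)^2d\omega=\pi H^2$. By (16), $m\,\iota(h)\le\frac14|h|^2(1+C/d)$.

Here $a=0$ and $D=0$, so $\Gamma$ is the Gaussian window information. By (12), (14) and Lemma 6, the Gaussian block information is at most
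$$\tfrac14\ell|h|^2(1+C/d).\tag{17}$$

3⁰. *Information in the queue.* Put $\varkappa'=\varkappa-\mu/2$, so that $\mathrm E_0U_t^2=2\varkappa'$. Consider the window statistic
$$Q=\sum_t\sum_kh_k\big[U_t+\tau(U_t^2-2\varkappa')\big]U_{t+k},$$
where $t$ runs over the $n'=(\ell-3)m$ values $2m<t\le(\ell-1)m$. For $0<k<m$, both $U_tU_{t+k}$ and $U_t^2U_{t+k}$ have mean $-\mu q_k$. Therefore
$$\mathrm E_0QS_h=-(1+\tau)n'\mu H^2.\tag{18}$$

To find the variance, identify vectors with linear forms in $x$. Let $y_t^+$ be the vector of absolute values of the entries of $y_t$, and put
$$z_t=\sum_kh_ky_{t+k},\qquad v_t=\sqrt\mu\sum_kh_kx_{(t,t+k)},\qquad y'_t=y_t+\tau y_t^+ .$$
For small $x$, $\Psi_x$ changes the Poisson means to $\mu_e(1+\phi_e)$. Under this change:

- $U_t$ has mean $y_t$ and variance $2\varkappa'+y_t^+$;
- the joint cumulants of $(U_t,U_{t+k})$ and of $(U_t,U_t,U_{t+k})$ both equal $-\mu-\sqrt\mu\,x_{(t,t+k)}$.

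Since $\sum_kh_k=0$, we obtain
$$\widehat Q=\sum_t\big[-(1+\tau)v_t+y_t'z_t-2\tau y_tv_t+\tau y_t^2z_t\big].$$

The $v_t$ are orthogonal, with $|v_t|_2^2=\mu H^2$. Also $|z_t|_2^2\lesssim\varkappa H^2$ and $\sum_s\langle y_s,y_t\rangle^2\lesssim\varkappa^2$. Hence the squared norms of $\sum v_t$, $\sum y_tv_t$ and $\sum y_t^2z_t$ are at most $Cn'\varkappa^2H^2$ times $1/\lambda$, $1/m$ and $\varkappa$ respectively.

The main term $\sum y'_tz_t$ has squared norm
$$\sum_{s,t}\big[\langle y'_s,y'_t\rangle\langle z_s,z_t\rangle+\langle y'_s,z_t\rangle\langle z_s,y'_t\rangle\big].\tag{19}$$
We evaluate it in the stationary model. The summands vanish for $|s-t|>2m$. By (11) and its analogue for $y_t^+$, their absolute sum over $s$ is $\lesssim\varkappa^2H^2$. Letting $s$ range over all integers therefore changes (19) by $O(m\varkappa^2H^2)$.

As functions of $t-s$, the products $\langle y_s,y_t\rangle$, $\langle y'_s,y_t\rangle$ and $\langle y'_s,y'_t\rangle$ consist of two parts. The first is a mass at zero, equal to $2\varkappa'$, $2\varkappa'$ and $2\varkappa'(1+\tau^2)$ respectively. The second is a sequence supported in $[-m,m]$ with total variation $O(\mu)$. Its Fourier transform is $O(\varkappa\min\{1,(m|\omega|)^{-1}\})$.

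Now use Parseval's identity, (16), and $\int\hat h^2d\omega=0$. They show that (19) equals
$$4n'\varkappa'^2(1+\tau^2)H^2+O(n'\varkappa^2H^2/d).$$
Collecting the terms by degree gives
$$\operatorname{Var}_0Q\le4n'\varkappa^2H^2\big[1+C\big(\tau^2(1+\varkappa)+\tau m^{-1/2}+1/d\big)\big].$$
The information is at least the square of (18) divided by this variance. Choose $c_1$ small and use (15). The Poisson window information is then eventually at least
$$\tfrac14\ell|h|^2(1+\tau).\tag{20}$$

4⁰. *A decision problem.* Apply Lemmas 3 and 5 on the span of the $h^{(j)}$, with $\varrho^2\asymp d$, $J\asymp T/d$ and $\eta=0$. The required lower bounds on the information are Lemma 6 and (20). The error is $o(1)$, because $d\le T^{1/8}$ by (1).

Combine this with (a), (b), (17) and (20). On our hypotheses, up to deficiency $o(1)$:

- $\mathscr N$ can be simulated from $d$ independent observations $\mathcal N(\sigma_1\epsilon_j,1)$, where $\sigma_1=1+o(\tau)$;
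- $\mathscr Q$ can simulate $d$ independent observations $\mathcal N(\sigma_2\epsilon_j,1)$, where $\sigma_2^2=1+\tau/2$.

Let $p_i$ be the probability that a standard normal variable exceeds $\sigma_i$. Then $p_1-p_2\gtrsim\tau$. Give $\epsilon$ the uniform prior. Let the loss be $1$ if more than $d(p_1+p_2)/2$ signs are guessed wrongly, and $0$ otherwise.

In either Gaussian shift the signs are independent given the data. Guessing each by the sign of its observation therefore minimizes the number of errors stochastically. That number is binomial with parameters $d$ and $p_i$. By the Berry–Esseen theorem, the two Bayes risks differ by at least $c\min\{1,\tau\sqrt d\}-o(1)$. The difference tends to $1$ if $\tau\sqrt d\to\infty$. Together with (15), this proves the theorem. ∎

### 6.6 Proof of Theorem 3

Keep the notation of Section 6.4. By (4) and Parseval's identity, for $h\in H_0$ and $q^0\in\mathcal Q$,
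$$\sup_\omega|f_h/f_{q^0}|\lesssim|h|,\qquad n\int_0^\pi(f_h/f_{q^0})^2d\omega\asymp T|h|^2 .\tag{21}$$
For the upper bound in the second relation, treat $\omega\le1/m$ by the first relation.

On $\mathcal H$, replace $\log f_q$ by $\log f_{q^0}+f_h/f_{q^0}$, and replace $f_q(0)$ by $f_{q^0}(0)$. By (21), this changes the law in $\mathscr W$ by $O(\sqrt T|h|^2+|h|)=o(1)$ in total variation. The resulting experiment is $\mathscr S(n\iota)$. By (14), $\ell m\,\iota$ satisfies the estimate of Lemma 7. Step 3⁰ of Section 6.4 can therefore end with $\mathscr S(n\iota)$, which gives $\mathfrak d(\mathscr Q,\mathscr W)\to0$.

For the converse we need a pilot estimator in $\mathscr W$. Split $Y$ into independent copies carrying the fractions $1/\ell$ and $1-1/\ell$ of its precision. By (5), $\mathcal Q$ has an $O(T^{-1/2})$-net in $|\cdot|$ of log-cardinality $O(d\log T)$. By (21),
$$n\int_0^\pi(\log f_q-\log f_{q'})^2d\omega\asymp T|q-q'|^2,\qquad q,q'\in\mathcal Q .$$
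Least squares over the net, applied to the first copy, therefore gives $\tilde q$ with $\mathrm E|\tilde q-q|^2\lesssim d\ell\log T/T$.

Given $\tilde q$, the law of $Y_0$ is within $O(|\tilde q-q|)$ of a normal law with the known variance $f_{\tilde q}(0)/n$. So $Y_0$ can be split in the same proportions, with error $o(1)$. Its first part estimates $\bar q$ with variance $O(\ell/(\lambda T))$.

Choose $q^0$ as in step 1⁰ of Section 6.4, using these two estimates. Then $q-q^0\in\mathcal H$ with probability tending to one. After the linearization above, the unused parts give $\mathscr S((1-1/\ell)n\iota)$ up to $o(1)$. Step 3⁰ can start from this experiment, and hence $\mathfrak d(\mathscr W,\mathscr Q)\to0$. ∎

## References

Bai, Z. and Hsing, T. (2005). The broken sample problem. *Probab. Theory Related Fields* **131**, 528–552.

Bingham, N. H. and Pitts, S. M. (1999). Non-parametric estimation for the $M/G/\infty$ queue. *Ann. Inst. Statist. Math.* **51**, 71–97.

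Blanghaps, N., Nov, Y. and Weiss, G. (2013). Sojourn time estimation in an $M/G/\infty$ queue with partial information. *J. Appl. Probab.* **50**, 1044–1056.

Bonis, T. (2020). Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. *Probab. Theory Related Fields* **178**, 827–860.

Brown, L. D. and Low, M. G. (1996). Asymptotic equivalence of nonparametric regression and white noise. *Ann. Statist.* **24**, 2384–2398.

Brown, M. (1970). An $M/G/\infty$ estimation problem. *Ann. Math. Statist.* **41**, 651–654.

Davies, R. B. (1973). Asymptotic inference in stationary Gaussian time-series. *Adv. Appl. Probab.* **5**, 469–497.

Diaconis, P. and Sturmfels, B. (1998). Algebraic algorithms for sampling from conditional distributions. *Ann. Statist.* **26**, 363–397.

Duval, C. and Hoffmann, M. (2011). Statistical inference across time scales. *Electron. J. Stat.* **5**, 2004–2030.

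Goldenshluger, A. (2015). Nonparametric estimation of service time distribution in the $M/G/\infty$ queue and related estimation problems. arXiv:1508.00076. Journal version: *Adv. Appl. Probab.* **48** (2016), 1117–1138.

Goldenshluger, A. (2018). The $M/G/\infty$ estimation problem revisited. *Bernoulli* **24**(4A).

Goldenshluger, A. and Jacobovic, R. (2021). Smoluchowski processes and nonparametric estimation of functionals of particle displacement distributions from count data. arXiv:2108.06954.

Goldenshluger, A. and Koops, D. T. (2019). Nonparametric estimation of service time characteristics in infinite-server queues with nonstationary Poisson input. *Stoch. Syst.* **9**, 183–207.

Golubev, G. K., Nussbaum, M. and Zhou, H. H. (2010). Asymptotic equivalence of spectral density estimation and Gaussian white noise. *Ann. Statist.* **38**, 181–214.

Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

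Janson, S. (1997). *Gaussian Hilbert Spaces.* Cambridge University Press.

Last, G. and Penrose, M. D. (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. *Probab. Theory Related Fields* **150**, 663–690.

Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory.* Springer.

Low, M. G. and Zhou, H. H. (2007). A complement to Le Cam's theorem. *Ann. Statist.* **35**, 1146–1165.

Mammen, E. (1986). The statistical information contained in additional observations. *Ann. Statist.* **14**, 665–678.

Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. *Ann. Statist.* **24**, 2399–2430.

Pickands, J. and Stine, R. A. (1997). Estimation for an $M/G/\infty$ queue with incomplete information. *Biometrika* **84**, 295–308.

Vershynin, R. (2018). *High-Dimensional Probability.* Cambridge University Press.
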